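\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Gbar}{\overline\Gamma}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sk}{sk}
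\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}

\title[Exactness of the filtered bar construction]{Exactness of the filtered bar construction and the Whitehead conjecture for $K$-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arone and Lesh modelled the stable rank filtration of an augmented special $\Gamma$-space by a filtered bar construction. We show that for every such $\Gamma$-space the bar construction remains a resolution after group completion: its levelwise homotopy groups form an exact complex. This gives a general criterion for the maps between quotients of the rank filtration to vanish on homotopy. We use it to decide the analogue of the Whitehead conjecture for the $K$-theory of $\R$, $\C$, $\HH$ and every finite field, at every prime $p$ other than the characteristic. The conjecture holds if and only if $p$ is odd or $-1$ is a square. In the other cases its conclusion on homotopy groups holds with a delay of one step.
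\end{abstract}

\maketitle

\section{Introduction}

A special $\Gamma$-space $\Fcal$ determines a connective spectrum $E=\mathbf k\Fcal$, by group completion and infinite delooping. Suppose that $\Fcal$ is \emph{augmented}: it comes with a map to $\Sp^\infty$ that sends only the basepoint to the basepoint. The preimages $\Rcal_m\Fcal$ of the functors $\Sp^m$ then stabilize to a sequence of spectra
\[
*=E_0\to E_1\to E_2\to\cdots\to E,
\]
called the \emph{stable rank filtration} \cite{AL10}.

Let $\Ccal$ be the monad of an $E_\infty$-operad acting on $\Fcal$, and put $M=\Fcal(S^0)$. The main theorem of Arone and Lesh \cite[Theorem~5.3]{AL22} identifies $E_m$ with the infinite delooping of $|\Ccal\Rcal_m\Ccal^\bullet\Fcal|$. Since a free $\Ccal$-space $\Ccal Y$ deloops to $\Sigma^\infty Y$, it gives compatible equivalences
\begin{equation}\label{eq: model}
E_m\simeq|\Sigma^\infty\Rcal_m\Ccal^\bullet M|,
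\qquad
E\simeq|\Sigma^\infty\Ccal^\bullet M|
\end{equation}
(see \cite[Section~1]{ABL} for this formulation).

The equivalences \eqref{eq: model} concern geometric realizations. Before group completion much more is true, because $\Ccal\Ccal^\bullet M\to M$ has an extra degeneracy. But the extra degeneracy is not a map of $\Ccal$-spaces, so it does not pass to group completions. Our first result is that its main consequence survives nevertheless. Write $[Z,Y]$ for the group of stable maps from a pointed space or spectrum $Z$ to a spectrum $Y$.

\begin{mainthm}\label{thm: A}
For every $\Fcal$ and every finite pointed complex $Z$, the complex
\[
\cdots\to[Z,\Sigma^\infty\Ccal^2M]\to[Z,\Sigma^\infty\Ccal M]\to[Z,\Sigma^\infty M]\to[Z,E]\to0
\]
is exact.
\end{mainthm}

Thus \eqref{eq: model} filters an \emph{exact} complex, and information about the subquotients constrains the maps in the rank filtration. To make this precise, fix a prime $p$ and localize at $p$. Call $j$ a \emph{bar degree} of the rank $m\ge1$ if, for some finite spectrum $Y$,
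\[
H_j\bigl([Y,\Sigma^\infty(\Rcal_m\Ccal^\bullet M/\Rcal_{m-1}\Ccal^\bullet M)]\bigr)\ne0 .
\]

\begin{mainthm}\label{thm: B}
Let $0\le m\le n$ and $k\ge0$. Suppose that all bar degrees of the ranks $\le m$ are less than $k$, and all bar degrees of the ranks $>n$ are greater than $k$. Then $E/E_m\to E/E_n$ induces zero on all homotopy groups, and on $[\Sigma^kZ,-]$ for every finite pointed complex $Z$. In particular, $\pi_*E_m\to\pi_*E$ and $\pi_*E_m\to\pi_*E_n$ have the same kernel.
\end{mainthm}

The prototype for this conclusion is G.~W.~Whitehead's conjecture on the symmetric powers of the sphere spectrum, proved by Kuhn and Kuhn--Priddy \cite{Kuhn,KP}. The model \eqref{eq: model} was built in order to prove an analogue for complex $K$-theory. We settle the corresponding question for a larger family of $K$-theories.

Let $D$ be $\R$, $\C$, $\HH$ or a finite field $\F_q$. Let $\Fcal_D$ be the $\Gamma$-space of finite-dimensional $D$-vector spaces, augmented by dimension, so that $E$ is $ko$, $ku$, $ksp$ or $K(\F_q)$. Assume $p\neq\operatorname{char}D$, and let $d$ be the least dimension of a nontrivial representation of $\Z/p$ over $D$. Explicitly, $d$ is the order of $q$ modulo $p$ if $D=\F_q$, $d=2$ if $D=\R$ and $p$ is odd, and $d=1$ otherwise. Put $W(0)=E_d$, $F(0)=E$, and for $k\geq1$ put
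\[
W(k)=\Sigma^{-k}E_{dp^k}/E_{dp^{k-1}},\qquad F(k)=\Sigma^{-k}E/E_{dp^{k-1}}.
\]
The cofiber sequences $F(k+1)\to W(k)\to F(k)$ splice into the \emph{Whitehead complex}
\begin{equation}\label{eq: Whitehead}
\cdots\to W(2)\to W(1)\to W(0)\to E.
\end{equation}
In Kuhn's terminology (see \cite[Section~2.1]{AL10}), it is \emph{exact} if every map $\Omega^\infty W(k)\to\Omega^\infty F(k)$ has a homotopy section. This implies exactness on homotopy groups.

\begin{mainthm}\label{thm: C}
Let $D$ be $\R$, $\C$, $\HH$ or a finite field, and localize at a prime $p\ne\operatorname{char}D$.
\begin{enumerate}
\item The complex \eqref{eq: Whitehead} is exact if and only if $p$ is odd or $-1$ is a square in $D$. In that case every $W(k)$ is a retract of a suspension spectrum, so \eqref{eq: Whitehead} is a projective resolution in Kuhn's sense.
\item In the remaining cases ($p=2$, and $D=\R$ or $q\equiv3\bmod4$), the maps $E\to E/E_2$ and $E/E_{2^k}\to E/E_{2^{k+2}}$, $k\ge0$, are zero on homotopy groups.
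\end{enumerate}
\end{mainthm}

For $D=\C$, exactness is the reduced $bu$ Whitehead conjecture of \cite{AL10}. Arone, Belmont and Lesh \cite{ABL} report that the $bu$-analogue of the Whitehead conjecture is proved in a companion paper of Arone and Lesh. We have not seen that paper, and we claim no priority for $D=\C$. Their route goes through the connected space $\Fcal_\C(S^1)$, and it requires a twisted decomposition complex and a new transfer. Theorem~\ref{thm: A} lets us stay at $S^0$, where for $D=\C$ the vanishing theorem of Arone, Dwyer and Lesh \cite{ADL21} is already sufficient. For finite fields the difference is essential, since the suspended form of Theorem~\ref{thm: C} is false (Remark~\ref{rem: suspension}).

Exactness of \eqref{eq: Whitehead} at $E$ goes back to Segal \cite{Segal} in the topological cases and to Harris and Segal \cite{HS} for finite fields. To our knowledge, Theorems~\ref{thm: A} and~\ref{thm: B} are new, as are the higher stages of Theorem~\ref{thm: C} for $D\ne\C$. We do not treat $p=\operatorname{char}D$, and in part (2) we show that the delay is necessary only at the first stage.

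Theorem~\ref{thm: A} is proved in Section~\ref{sec: A}, and Theorem~\ref{thm: B} in Section~\ref{sec: B}. Section~\ref{sec: vector} expresses bar degrees for vector spaces in terms of Bredon homology. In Section~\ref{sec: strategy} we state a vanishing theorem for this homology and deduce Theorem~\ref{thm: C} from it. The vanishing theorem is proved in Sections~\ref{sec: reduction}--\ref{sec: quadratic}.

\medskip
\noindent\textbf{Notation.}
From Section~\ref{sec: B} on, spectra are localized at $p$, and ``acyclic'' means $\F_p$-acyclic. Subgroups of Lie groups are closed. The largest normal $p$-subgroup of a finite group is denoted by $O_p$, a central product by $\circ$, and the cofiber of $L_+\to S^0$ by $L^\diamond$.

\section{The bar resolution after group completion}\label{sec: A}

In this section we prove Theorem~\ref{thm: A}. On \emph{stable} homotopy, group completion is a localization and therefore preserves exactness. We then recover ordinary homotopy as a retract of stable homotopy. The first step uses a version for modules of Quillen's theorem on simplicial monoids \cite{Q94}.

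\begin{lemma}\label{lem: localize}
Let $S_\bullet$ be a simplicial commutative monoid and $A_\bullet$ a simplicial $\Z[S_\bullet]$-module. Levelwise localization induces an isomorphism
\[
(\pi_*A_\bullet)[(\pi_0S_\bullet)^{-1}]\cong\pi_*\bigl(A_\bullet[S_\bullet^{-1}]\bigr).
\]
\end{lemma}

\begin{proof}
Let $S_0$ act on every level through the degeneracies, and put $R=\Z[S_\bullet][S_0^{-1}]$ and $R'=\Z[S_\bullet][S_\bullet^{-1}]$. Then $R'$ is levelwise flat over $R$. Both $\pi_0R$ and $\pi_0R'$ are the group ring of the group completion of $\pi_0S_\bullet$.

The module $A_\bullet[S_0^{-1}]$ is a filtered colimit of copies of $A_\bullet$, so its homotopy is the left side of the formula. Let $T$ be the kernel or the cokernel of $A_\bullet[S_0^{-1}]\to A_\bullet[S_\bullet^{-1}]$. It suffices to show that $\pi_*T=0$. We have $T\otimes_RR'=0$, and by flatness there is a first quadrant spectral sequence \cite[II.6]{Q67}
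\[
\Tor^{\pi_*R}(\pi_*T,\pi_*R')\Longrightarrow\pi_*(T\otimes_RR')=0 .
\]
A lowest nonzero group $\pi_nT=\pi_nT\otimes_{\pi_0R}\pi_0R'$ would survive, so there is none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
Since $Z$ is a stable retract of $Z_+$, it is enough to treat $[Z_+,-]$. For a space $N$ put $h(N)=[Z_+,\Sigma^\infty N_+]$. If $N$ is a $\Ccal$-space with delooping $\mathbf kN$, then $\pi_0N$ acts on $h(N)$ by translation. The group completion theorem \cite{MS} and the finiteness of $Z$ give
\[
h(\Omega^\infty\mathbf kN)=h(N)[(\pi_0N)^{-1}].
\]

Let $B_\bullet=\Ccal\Ccal^\bullet M$, so that $\mathbf kB_\bullet=\Sigma^\infty\Ccal^\bullet M$. The extra degeneracy shows that $h(B_\bullet)$ is a resolution of $h(M)$, and that the simplicial monoid $j\mapsto\pi_0B_j$ has $\pi_0M$ as its monoid of components. By Lemma~\ref{lem: localize},
\begin{equation}\label{eq: stable exact}
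h(\Omega^\infty\mathbf kB_\bullet)\to h(\Omega^\infty E)
\end{equation}
is a weak equivalence of simplicial sets, the target being constant.

For any spectrum $Y$ there are natural functions
\[
[Z_+,Y]\to h(\Omega^\infty Y)\to[Z_+,Y]
\]
whose composite is the identity. The first stabilizes a map $Z\to\Omega^\infty Y$, and the second composes with the counit. The first is not additive, but it still exhibits $[Z_+,\mathbf kB_\bullet]\to[Z_+,E]$ as a retract of \eqref{eq: stable exact} among maps of simplicial \emph{sets}. This map of simplicial abelian groups is therefore a weak equivalence, which is the assertion.
\end{proof}

Write $\sk_kE$ for the $k$-skeleton of $|\Sigma^\infty\Ccal^\bullet M|$, with $\sk_{-1}E=*$.

\begin{corollary}\label{cor: skeleta}
For every $k\geq0$ and every finite pointed complex $Z$, the map $E/\sk_{k-1}E\to E/\sk_kE$ induces zero on $[\Sigma^kZ,-]$.
\end{corollary}

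\begin{proof}
Put $N_k=\Sigma^{-k}\sk_kE/\sk_{k-1}E$ and $U_k=\Sigma^{-k}E/\sk_{k-1}E$. There are cofiber sequences $U_{k+1}\to N_k\to U_k$, and we must show that $[Z,N_k]\to[Z,U_k]$ is onto. The complex $[Z,N_*]\to[Z,E]$ is the normalization of the one in Theorem~\ref{thm: A}, so this holds for $k=0$.

Suppose that it holds for all $Z$ and all indices $j\le k$. Applying it to $\Sigma Z$ shows that $[Z,U_{j+1}]\to[Z,N_j]$ is injective for $j\le k$. Hence $[Z,U_{k+1}]$ is the group of $k$-cycles of the augmented complex. Every cycle comes from $[Z,N_{k+1}]$, which completes the induction.
\end{proof}

\section{The rank filtration and the skeletal filtration}\label{sec: B}

We now transfer Corollary~\ref{cor: skeleta} from skeleta to ranks. For a simplicial spectrum $U_\bullet$ and a finite complex $Z$, the skeletal filtration gives a convergent spectral sequence
\[
H_s([\Sigma^tZ,U_\bullet])\Longrightarrow[\Sigma^{s+t}Z,|U_\bullet|],\qquad s\ge0,\ t\in\Z .
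\]
If the left side vanishes for $s\ge k$, then $\sk_{k-1}|U_\bullet|\to|U_\bullet|$ is surjective on $[\Sigma^*Z,-]$. If it vanishes for $s\le k$, then $\sk_k|U_\bullet|\to|U_\bullet|$ is zero on $[\Sigma^*Z,-]$.

\begin{proof}[Proof of Theorem~\ref{thm: B}]
Each space $\Ccal^jM$ is the disjoint union of its parts of fixed rank. The rank filtration of $\Sigma^\infty\Ccal^\bullet M$ is therefore levelwise split. By the hypotheses and the long exact sequences in homology, the first vanishing condition above holds for the model \eqref{eq: model} of $E_m$, and the second holds for the model of $Q=E/E_n$.

Let $x\in[\Sigma^kZ,E/E_m]$. Its boundary in $[\Sigma^{k-1}Z,E_m]$ comes from $\sk_{k-1}E_m$, so $x$ lifts to $E/\sk_{k-1}E_m$. The map from this spectrum to $Q/\sk_kQ$ factors as
\[
E/\sk_{k-1}E_m\to E/\sk_{k-1}E\to E/\sk_kE\to Q/\sk_kQ.
\]
By Corollary~\ref{cor: skeleta}, the image of $x$ in $[\Sigma^kZ,Q]$ comes from $\sk_kQ$, and hence is zero.

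Taking $Z$ to be a sphere gives the claim for $\pi_i$ with $i\ge k$. For $i<k$ the spectral sequence gives $\pi_iQ=0$, because the simplicial levels are connective. The statement about kernels follows from the long exact sequences of the pairs $(E,E_m)$ and $(E,E_n)$.
\end{proof}

\section{The $\Gamma$-spaces of vector spaces}\label{sec: vector}

Fix $D$, $p$ and $d$ as in the introduction. In this section we replace $\Fcal_D$ by a $\Gamma$-space better suited to $p$, and we identify its simplicial subquotients.

If $D$ is finite, let $G(V)=\GL(V)$. Otherwise vector spaces carry inner products, direct sums are orthogonal, and $G(V)$ is the group of isometries. We take $\Fcal_D$ to be Segal's $\Gamma$-space of the permutative groupoid $\coprod_nG(D^n)$, with the Barratt--Eccles operad acting through direct sum. Let $\Fcal'_D$ be built from the dimensions divisible by $d$, augmented by $\dim/d$. Write $M'$ and $E'_m$ for the associated objects.

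\begin{proposition}\label{prop: rescale}
The map $E'_{p^k}\to E_{dp^k}$ is a $p$-local equivalence for all $k\ge0$.
\end{proposition}

\begin{proof}
We may assume $d>1$, so $p$ is odd and $d<p$. Grade $M'$ by actual dimension for the moment. Dimension maps the inclusion $M'\to M$ to the inclusion $d\mathbb N\to\mathbb N$, giving a square of graded $\Ccal$-spaces.

For $0\le i<d$, the map $BG(D^{dr})\to BG(D^{dr+i})$ is a mod $p$ homology isomorphism. This is classical for $\R$, and is in \cite{Q72} for $\F_q$. So $H_*(M;\F_p)$ is free over $H_*(M';\F_p)$ on the classes of $D^0,\dots,D^{d-1}$. It follows that $H\F_p\wedge(-)_+$ turns the square into a pushout of graded augmented $E_\infty$-algebras.

By \eqref{eq: model}, $H\F_p\wedge E_m/E_{m-1}$ is the part of grading $m$ in the bar construction for the derived indecomposables of $H\F_p\wedge M_+$, and similarly at the other corners. Derived indecomposables preserve pushouts. By induction over ranks, the cofiber of $E'_{p^k}\to E_{dp^k}$ therefore has the same mod $p$ homology as the cofiber of a map
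\[
\Sp^{p^k}(\mathbf S)\to\Sp^{dp^k}(\mathbf S)
\]
of degree $d$ on the bottom cell. Since $dp^k<p^{k+1}$, the mod $p$ cohomologies of these two spectra are isomorphic, and each is generated over the Steenrod algebra by its bottom class \cite{Nakaoka}. The map is thus surjective, hence bijective, in mod $p$ cohomology. All the spectra are connective and of finite type, so the proposition follows.
\end{proof}

From now on $V=D^{dm}$ with $m\geq1$, and $G=G(V)$. A \emph{decomposition} of $V$ is an unordered direct sum decomposition into nonzero \emph{blocks} whose dimensions are divisible by $d$. It is \emph{proper} if there are at least two blocks. Let $\Lcal$ be the poset of proper decompositions, ordered by coarsening and topologized as a disjoint union of $G$-orbits. Let $\Lcal^+$ also contain the improper decomposition, and set
\[
X=|\Lcal^+|/|\Lcal|\simeq\Lcal^\diamond .
\]
This is a finite pointed $G$-complex whose cells are indexed by orbits of chains.

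Let $\Phi$ be an additive functor from the $p$-local stable homotopy category to abelian groups. We abbreviate $\Phi(\Sigma^\infty BH_+)$ to $\Phi(H)$, and write $\widetilde H^G_*(X;\Phi)$ for reduced Bredon homology with coefficients $G/H\mapsto\Phi(H)$. For $D=\C$, the next lemma is contained in \cite[Theorem~1.5]{ABL}.

\begin{lemma}\label{lem: Bredon}
The homology of $\Phi(\Sigma^\infty(\Rcal_m\Ccal^\bullet M'/\Rcal_{m-1}\Ccal^\bullet M'))$ is $\widetilde H^G_*(X;\Phi)$.
\end{lemma}

\begin{proof}
On classifying spaces of groupoids, $\Ccal$ forms the groupoid of finite unordered families of objects. So the rank $m$ part of $\Ccal^jM'$ is the Borel construction of $G$ on the space of chains $\lambda_1\ge\dots\ge\lambda_j$ in $\Lcal^+$. For $i\ge1$ the face $d_i$ omits $\lambda_i$. The face $d_0$ takes a family to the stable sum of its members. Modulo lower ranks, it omits $\lambda_1$ when $\lambda_1$ is improper, and it is null otherwise. These are the simplices and faces of $X$.
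\end{proof}

\section{Strategy and proof of Theorem~\ref{thm: C}}\label{sec: strategy}

The remaining ingredient is the following vanishing theorem. For $D=\C$ it is due to Arone, Dwyer and Lesh \cite{ADL21}. In this section we assume it and finish the proof of Theorem~\ref{thm: C}.

\begin{theorem}\label{thm: vanishing}
Suppose that $\Phi$ takes values in $\F_p$-vector spaces.
\begin{enumerate}
\item If $p$ is odd or $-1$ is a square in $D$, then $\widetilde H^G_j(X;\Phi)=0$ unless $m=p^j$.
\item Otherwise $\widetilde H^G_j(X;\Phi)=0$ unless $m=2^j$ or $m=2^{j+1}$.
\end{enumerate}
\end{theorem}

The proof has three steps. Section~\ref{sec: reduction} shows that the homology is determined by the fixed points of a small collection of subgroups. Section~\ref{sec: symplectic} shows that most of these fixed point spaces are acyclic, and identifies the principal exceptions as Tits buildings. At $p=2$ there may be two kinds of buildings, and Section~\ref{sec: quadratic} analyzes their interaction.

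\begin{corollary}\label{cor: degrees}
Theorem~\ref{thm: vanishing} also holds for $\Phi=[Y,-]$, where $Y$ is a finite spectrum.
\end{corollary}

\begin{proof}
The groups $\Phi(H)$ are finitely generated over $\Z_{(p)}$, and $X$ has finitely many orbit types. Let $j$ be a degree in which vanishing is claimed, and let $\Phi_t\subseteq\Phi$ be the torsion subfunctor. The filtration by the $p^i\Phi_t$ is finite on the orbits of $X$, so $\widetilde H^G_j(X;\Phi_t)=0$. The theorem for $(\Phi/\Phi_t)\otimes\F_p$ shows that $p$ acts surjectively on $\widetilde H^G_j(X;\Phi/\Phi_t)$, which is then zero by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: C}]
By Proposition~\ref{prop: rescale} we may work with $\Fcal'_D$. Its bar degrees are restricted by Lemma~\ref{lem: Bredon} and Corollary~\ref{cor: degrees}.

Suppose first that $p$ is odd or $-1$ is a square. Apply Theorem~\ref{thm: B} with $n=p^k$ and $m=p^{k-1}$, or $m=0$ if $k=0$. It says that
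\begin{equation}\label{eq: obstruction}
\Omega^\infty F(k)\to\Omega^\infty\Sigma F(k+1)
\end{equation}
is null on every finite subcomplex.

The homotopy groups of $F(k+1)$ are finite. Indeed, they are finitely generated, because $E'_{p^j}$ has finite type and $E/E'_{p^j}$ is $j$-connected. They are torsion because $H_*(M';\mathbb Q)$ is the free commutative algebra on its rank one part, which makes $E'_m/E'_{m-1}$ rationally trivial for $m\ge2$. There are therefore no essential phantom maps into the target of \eqref{eq: obstruction}. So \eqref{eq: obstruction} is null, and $\Omega^\infty W(k)\to\Omega^\infty F(k)$ has a section.

Next we prove projectivity. We have $W(0)=\Sigma^\infty BG(D^d)_+$. For $k\ge1$ we have $W(k)\simeq\Sigma^{-k}E'_{p^k}/E'_{p^k-1}$. Let $N_*$ be the normalized complex of this simplicial subquotient. It is a bounded complex of suspension spectra of finite type. Write $N_j^\wedge$ for the $p$-completion.

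For any spectrum $Y$, the group $[Y,N_j^\wedge]$ is the inverse limit of the profinite groups $[Y_\alpha,N_j]\otimes\Z_p$ over the finite subspectra of $Y$. Such limits are exact, so $[Y,N_*^\wedge]$ has homology only in degree $k$. By the skeletal spectral sequence this homology is $[Y,W(k)]$, since $W(k)$ has finite homotopy groups. A surjection onto a representable functor splits. Working up from degree zero, we see that the $k$-cycles form a natural summand of $[Y,N_k^\wedge]$, and that $[Y,W(k)]$ is a natural summand of the cycles. Hence $W(k)$ is a retract of $N_k^\wedge$. The inclusion lifts to $N_k$, because $N_k^\wedge/N_k$ is rational and $W(k)$ is torsion. So $W(k)$ is a retract of $N_k$.

Now suppose that $p=2$ and $-1$ is not a square. Then $d=1$, only powers of $2$ have bar degrees, and those of $2^j$ lie in $\{j-1,j\}$. Part (2) is Theorem~\ref{thm: B} with $(m,n,k)=(0,2,0)$ and $(2^j,2^{j+2},j+1)$. Finally, $W(0)\simeq\Sigma^\infty\R P^\infty_+$ has finite $\pi_4$ and trivial $\pi_5$ \cite{Liu}. But $\pi_4ko=\Z$, and $K_5(\F_q)=\Z/(q^3-1)$ has even order \cite{Q72}. So \eqref{eq: Whitehead} is not exact at $E$.
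\end{proof}

\begin{remark}\label{rem: suspension}
The suspension of \eqref{eq: Whitehead} need not be exact. Let $D=\F_q$ and let $p$ be an odd prime dividing $q-1$. Choose $u\in H^1(E;\F_p)$ that is nonzero on $\pi_1E$, and let $\iota\in H^2(\Omega^\infty\Sigma E;\F_p)$ be the associated class. On $W(0)=\Sigma^\infty(B\F_q^\times)_+$ we have $P^1u=0$ by instability. So $\iota^p=P^1\iota$ restricts to zero on $\Omega^\infty\Sigma W(0)$. On the other hand, the $p$-adic cofiber sequence $E\to ku\to\Sigma^2ku\to\Sigma E$ pulls $\iota$ back to a nonzero multiple of $c_1\in H^2(BU;\F_p)$. Thus $\iota^p\ne0$, and $\Omega^\infty\Sigma W(0)\to\Omega^\infty\Sigma E$ has no section.
\end{remark}

\section{Reduction to a collection of subgroups}\label{sec: reduction}

For the rest of the paper $\Phi$ takes values in $\F_p$-vector spaces. In this section we define a collection $\Bcal$ of subgroups of $G$ and show that it computes $\widetilde H_*^G(X;\Phi)$. The definition distinguishes two cases.

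In the \emph{symplectic case}, $p$ is odd, or $D=\C$, or $q\equiv1\bmod4$. Let $D'=\F_{q^d}$ if $D=\F_q$, and let $D'=\C$ otherwise. Let $\mu\subseteq D'^\times$ be the Sylow $p$-subgroup or the unit circle, respectively. On the space of functions $\F_p^k\to D'$, the scalars $\mu$, the translations, and the multiplications by characters generate a group $\Gamma_k$. Restricting scalars, or extending them if $D=\HH$, we regard $\Gamma_k$ as a subgroup of $G(D^{dp^k})$. Its conjugates are called \emph{basic}. Their commutant is $D'$.

In the \emph{quadratic case}, $p=2$ and $D$ is $\R$, $\HH$, or $\F_q$ with $q\equiv3\bmod4$. Let $D'$ be the center of $D$, and let $\mu=\{\pm1\}$. A subgroup of $G(V)$ is \emph{basic} if it is $\mu$ or an extraspecial $2$-group, and its commutant in $\End_D(V)$ is $D'$.

In both cases a basic group $\Gamma$ has center $\mu$, and $\Gbar=\Gamma/\mu$ is an $\F_p$-vector space with a nondegenerate commutator form. In the quadratic case, squaring refines it to a quadratic form. The group $G$ has basic subgroups only if $m$ is a power of $p$, and then $m$ determines $\dim\Gbar$.

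\begin{definition}
A \emph{basic product} is a subgroup $P_1\times\dots\times P_r$ of $G$, where $V=V_1\oplus\dots\oplus V_r$ is a decomposition, $r\ge1$, and $P_i$ is basic in $G(V_i)$. Let $\Bcal$ consist of the $p$-toral subgroups of $G$ that contain a basic product. Let $\Ocal$ be the category of orbits $G/P$ with $P\in\Bcal$.
\end{definition}

If $D$ is infinite, then a basic product contains its centralizer, and so does every $P\in\Bcal$. The components of $(G/H)^P$ are orbits of the identity component of $C_G(P)$, so $(G/H)^P$ is finite for every $H$. Thus in all cases $\Ocal$ is discrete, and $\Lcal^P$ is a finite poset for $P\in\Bcal$.

Let $H$ be an isotropy group of $X$, possibly $G$ itself. The finest decomposition in the corresponding chain gives a normal subgroup $H'=\prod G(V_i)$ of finite index in $H$. The next two lemmas say that $\Bcal$ contains the subgroups of $H$ that matter. As in \cite{JMO}, a $p$-toral $P\le H$ is \emph{$p$-stubborn} if $N_H(P)/P$ is finite and $O_p(N_H(P)/P)=1$.

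\begin{lemma}\label{lem: stubborn}
If $D$ is infinite, every $p$-stubborn subgroup $P$ of $H$ lies in $\Bcal$.
\end{lemma}

\begin{proof}
We claim that $P'=P\cap H'$ is $p$-stubborn in $H'$. If not, let $Y$ be the identity component of $N_{H'}(P')/P'$ if that is nontrivial, and its $O_p$ otherwise. The finite $p$-group $\pi=P/P'$ acts on $Y$. It fixes an element of order $p$: this is clear if $Y$ is a finite $p$-group, and otherwise $\pi$ normalizes a maximal torus and acts on its elements of order $p$.

In a compact Lie group whose group of components is a $p$-group, centralizers of $p$-toral subgroups have the same property \cite[Proposition~A.4]{JMO}. Applied to $Y\rtimes\pi$, this shows that $\pi_0(Y^\pi)$ is a $p$-group. But $Y^\pi$ embeds as a nontrivial normal subgroup of $N_H(P)/P$, a contradiction.

Hence $P'$ is a product of $p$-stubborn subgroups of the $G(V_i)$ \cite[Proposition~1.6]{JMO}. By Oliver's classification \cite{Oliver}, each of these is a product of iterated wreath products, whose innermost factors are basic groups or, in the quadratic case, contain basic groups. The base groups supply a basic product.
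\end{proof}

For a $p$-subgroup $P$ of a finite group $H$, let $K_H(P)\le N_H(P)$ be the preimage of $O_p(\Aut_H(P))$. It contains $PC_H(P)$. Call $P$ \emph{centric radical} in $H$ if $K_H(P)/P$ has order prime to $p$. The following argument is in the manner of \cite{AF}.

\begin{lemma}\label{lem: radical}
If $D$ is finite, every centric radical subgroup $P$ of $H$ lies in $\Bcal$.
\end{lemma}

\begin{proof}
We first show that if $P$ is centric radical in any finite group $H$, and $L$ is normal in $H$, then $P'=P\cap L$ is centric radical in $L$. The group $K'=K_L(P')$ is normalized by $N_H(P)$. Suppose that $p$ divides $[K':P']$, and let $S$ be a Sylow $p$-subgroup of $PK'$ containing $P$. Then $P$ fixes a nontrivial element of $(S\cap K')/P'$. This gives a $p$-element of $K'\cap N_H(P)$ outside $P$. The normal subgroup $K'\cap N_H(P)$ of $N_H(P)$ acts trivially on $P/P'$, and through a $p$-group on $P'$. So it acts on $P$ through a $p$-group and lies in $K_H(P)$, a contradiction.

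Applying this to $H'$ and then to its factors reduces the lemma to $H=G$. We use induction on $\dim V$. If a characteristic abelian subgroup of $P$ does not act isotypically on $V$, then $N_G(P)$ stabilizes its isotypic decomposition. Then $P$ is centric radical in that stabilizer, and induction applies.

Otherwise all characteristic abelian subgroups of $P$ are cyclic. Also $P\ne1$, since $p$ divides $|G|$. By P.~Hall's theorem \cite[III.13.10]{Huppert}, $P=A\circ R$. Here $A$ is trivial or extraspecial, of exponent $p$ if $p$ is odd. The group $R$ is cyclic, or else $p=2$ and $R$ is dihedral, semidihedral or generalized quaternion of order at least $16$. The central subgroup of order $p$ makes $V$ a $D'$-space. We can write $V=V_A\otimes_{D'}U$, where $V_A$ is an absolutely irreducible $A$-module and $U$ is an $R$-module. Then $C_G(P)=\Aut_R(U)$, and by hypothesis $Z(P)$ is a Sylow $p$-subgroup of this group.

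Suppose that $R$ is cyclic, so that we may take $R=Z(P)$. It generates a field $K$ of $p$-power degree over $D'$, and $\Aut_R(U)=\GL_K(U)$. It follows that $U=K$ and that $R$ is the Sylow $p$-subgroup of $K^\times$. If $K\ne D'$, let $\sigma$ be an automorphism of $K/D'$ of order $p$. Then $1\otimes\sigma$ normalizes $P$ and does not centralize $R$, so it is not in $P$. It acts trivially on $P/R$ and on the subgroup of order $p$ in $R$. The automorphisms with these two properties form a normal $p$-subgroup of $\Aut(P)$, so $1\otimes\sigma\in K_G(P)$, a contradiction. Thus $K=D'$, $R=\mu$, and $P$ is basic.

Suppose that $R$ is not cyclic. Then $\{\pm1\}$ is a Sylow $2$-subgroup of $\Aut_R(U)$. So $q\equiv3\bmod4$ and $U$ is irreducible, with endomorphism field of odd degree over $D$. This degree is also a power of $2$, so $U$ is absolutely irreducible, of dimension $2$. For a nonabelian subgroup $R_0\le R$ of order $8$, the group $A\circ R_0$ is basic.
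\end{proof}

Write $\widetilde C_*(X^{-})$ for the complex of contravariant functors $G/P\mapsto\widetilde C_*(X^P;\F_p)$ on $\Ocal$. For finite $D$, the proof of the next proposition is a pruning argument of the kind used in \cite{Dwyer,ADL16}.

\begin{proposition}\label{prop: reduction}
$\widetilde H^G_*(X;\Phi)$ is the homology of $\widetilde C_*(X^{-})\otimes^{\mathbf L}_{\Ocal}\Phi$.
\end{proposition}

\begin{proof}
It suffices to show that $\F_p[(G/H)^{-}]\otimes^{\mathbf L}_\Ocal\Phi\to\Phi(H)$ is an equivalence for each isotropy group $H$. The source is the derived colimit of $\Phi$ over the orbits $H/P$ with $P\in\Bcal$. Equivalently, it computes the Bredon homology of the universal $H$-space $E\Bcal_H$ with such orbits.

Let $E\mathcal A_H$ be the universal space for all $p$-toral subgroups of $H$, and let $S$ be a maximal one. The approximation theorem of \cite{ADL21} says that $E\mathcal A_H\to*$ is a Bredon homology isomorphism for every coMackey functor with the following property: for each $L\le H$, transfer followed by projection along $H/S\times H/L\to H/L$ induces an isomorphism. Our coefficients form a coMackey functor, because the Borel construction is defined on stable equivariant maps. The relevant self-map of $\Sigma^\infty BL_+$ multiplies homology by $\chi(H/S)$, which is prime to $p$, so it is an equivalence. It remains to compare $E\Bcal_H$ with $E\mathcal A_H$.

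Let $D$ be infinite. By \cite[Theorem~2.14]{JMO} and Smith theory, there is an $H$-complex $B$ with $p$-stubborn isotropy groups such that $B^P$ is acyclic for all $p$-toral $P$. Lemma~\ref{lem: stubborn} gives maps $B\to E\Bcal_H\to E\mathcal A_H$. The first map and the composite are mod $p$ homology isomorphisms on the fixed points of all isotropy groups of their sources and targets. Both are therefore isomorphisms on Bredon homology with coefficients in $\F_p$-vector spaces.

Let $D$ be finite. Since $\Bcal$ is closed under passage to larger $p$-subgroups, the values of $\Phi$ on $\Bcal$ form a subfunctor on the category of all $H/P$ with $P$ a $p$-group. Its derived colimits are the Bredon homology of $E\Bcal_H$. The quotient is filtered by functors concentrated on single conjugacy classes $P\notin\Bcal$. Their derived colimits are dual to the groups $\Lambda^*(N_H(P)/P;\Phi(P)^*)$ of \cite[Section~5]{JMO}. These groups vanish for any module on which some element of order $p$ acts trivially \cite[Proposition~6.1]{JMO}. Now $N_H(P)$ acts on $\Phi(P)$ through $\Aut_H(P)$. So $\Phi(P)^*$ has a finite filtration with $K_H(P)$ acting trivially on the quotients. By Lemma~\ref{lem: radical}, $p$ divides $|K_H(P)/P|$, so all the groups vanish.
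\end{proof}

\section{Fixed points and the symplectic case}\label{sec: symplectic}

We now study $X^P$ for $P\in\Bcal$, and prove Theorem~\ref{thm: vanishing} in the symplectic case. We use two standard facts about a finite pointed complex $Y$ with a group action.
\begin{itemize}
\item[(S)] If $P\le P'$ are $p$-toral and $Y^P$ is acyclic, then so is $Y^{P'}$ (Smith theory). If $P\neq P'$, then $N_{P'}(P)/P$ contains an element of order $p$.
\item[(P)] If the group $W$ is finite, $Y^r$ is acyclic for every $r\in W$ of order $p$, and $\widetilde H_*(Y;\F_p)$ lies in one degree, then this homology is a projective $\F_p[W]$-module \cite[Section~4]{Q78}.
\end{itemize}
The two operations on decompositions in the next proof come from \cite{BJLSW}.

\begin{lemma}\label{lem: products}
If $P\in\Bcal$ contains a basic product with at least two factors, then $X^P$ is acyclic, except possibly when $m=p=2$ and $-1$ is not a square in $D$.
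\end{lemma}

\begin{proof}
By (S) we may assume $P=P_1\times\dots\times P_r$, with $V_1$ of least dimension. Let $z$ be a central element of order $p$ in $P_1$. Then $V^z=V_2\oplus\dots\oplus V_r$.

Suppose that $\langle z\rangle$ permutes the blocks of some $\lambda\in\Lcal^P$ transitively. Then $\lambda$ has $p$ blocks and $V$ is free over $\langle z\rangle$, so $\dim V_1=(p-1)\dim V^z$. This forces $p=r=2$ and $\dim V_1=\dim V_2$. Outside the excluded case $z$ is then a square in $P_1$. But a square fixes both blocks of $\lambda$, a contradiction.

So summing the blocks of $\lambda$ over each $\langle z\rangle$-orbit gives an element $\lambda/z$ of $\Lcal^P$. Let $\nu=\{V_1,V^z\}$, and let $\lambda'$ consist of the nonzero intersections of blocks of $\lambda/z$ with blocks of $\nu$. It lies in $\Lcal^P$, since a $\langle z\rangle$-module without fixed vectors has dimension divisible by $d$. The natural zigzag $\lambda\le\lambda/z\ge\lambda'\le\nu$ contracts $\Lcal^P$.
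\end{proof}

For a nondegenerate symplectic or quadratic space $A$ over $\F_p$, let $T(A)$ be the poset of nonzero totally isotropic, respectively totally singular, subspaces. By the Solomon--Tits theorem, the reduced homology of $T(A)^\diamond$ lies in the degree given by the Witt index of $A$, and is spanned by the classes of apartments.

\begin{lemma}\label{lem: contract}
Let $r$ be an isometry of $A$ of order $p$. Then $T(A)^r$ is contractible, unless $A$ is quadratic, $p=2$ and $r$ is a reflection.
\end{lemma}

\begin{proof}
Choose a line $\ell$ in $A^r\cap(r-1)A$. Only $p=2$ is needed in the quadratic case, and there we choose $\ell$ singular. This is possible because $(r-1)A$ is then totally isotropic of dimension at least $2$, so the form is additive on it. (For a quadratic space and odd $p$, the line is automatically singular.) Since $\ell\perp A^r$, the zigzag $U\supseteq U^r\subseteq U^r+\ell\supseteq\ell$ contracts $T(A)^r$.
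\end{proof}

For $D=\C$, the first part of the next lemma is a theorem of \cite{AL20}.

\begin{lemma}\label{lem: basic}
Let $\Gamma\le G$ be basic, and let $W=N_G(\Gamma)/\Gamma$.
\begin{enumerate}
\item Sending $U$ to the eigenspace decomposition of its preimage $\widetilde U\le\Gamma$ is an order-reversing bijection $T(\Gbar)\to\Lcal^\Gamma$.
\item Every element of order $p$ in $W$ acts on $\Gbar$ as a nontrivial isometry.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\in T(\Gbar)$, the group $\widetilde U$ is the product of $\mu$ and an elementary abelian group. So it is diagonalizable over $D'$, and $\Gamma$ permutes its eigenspaces transitively, with stabilizer the preimage of $U^\perp$.

Conversely, let $\lambda\in\Lcal^\Gamma$. By irreducibility $\Gamma$ is transitive on its blocks. A central element of order $p$ has no fixed vectors, so it cannot move a block. Hence the blocks are invariant under $D'$, and their common stabilizer is the preimage of $U^\perp$ for some nonzero subspace $U$. For $u\in\widetilde U$, the commutator with $u$ is a character of $\Gbar/U^\perp$. Its values define an automorphism of $V$ that is scalar on each block and induces the same automorphism of $\Gamma$ as $u$. The two differ by an element of the commutant $D'$. So $\widetilde U$ acts on the blocks by characters with values in $D'$, and these characters are distinct. In particular $\widetilde U$ is abelian. In the quadratic case it has exponent $2$, because $D'$ has no element of order $4$. This proves (1).

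The group $N_G(\Gamma)$ acts on $D'$ through a group of order prime to $p$. An element of order $p$ in $W$ therefore centralizes $\mu$ and gives an isometry. If the isometry is trivial, the automorphism of $\Gamma$ is inner, so the element lies in $C_G(\Gamma)/\mu$. This group has order prime to $p$, which proves (2).
\end{proof}

Outside the exception in Lemma~\ref{lem: products}, a basic subgroup $\Gamma$ of $G$ is minimal in $\Bcal$, by (S) and the fact that $X^\Gamma$ is not acyclic. The functor on $\Ocal$ represented by $G/\Gamma$ is then concentrated on the conjugates of $\Gamma$. Consequently \emph{a contravariant functor concentrated there is projective if its value is a projective $\F_p[W]$-module.}

\begin{proof}[Proof of Theorem~\ref{thm: vanishing} in the symplectic case]
By (S) and Lemmas~\ref{lem: products}--\ref{lem: basic}, $X^P$ is acyclic for every $P\in\Bcal$ that is not basic. If $m$ is not a power of $p$, Proposition~\ref{prop: reduction} finishes the proof. If $m=p^k$, the homology of $\widetilde C_*(X^-)$ is concentrated in degree $k$ and on the conjugates of $\Gamma_k$. By (P) it is a projective functor. Its derived tensor product with $\Phi$ therefore lies in degree $k$.
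\end{proof}

\section{The quadratic case}\label{sec: quadratic}

In the quadratic case, reflections have fixed points that are not acyclic, so a second kind of subgroup contributes. We first show that the Bredon homology lies in two adjacent degrees. For $D=\HH$ we then use transfers to eliminate the upper one.

If $m$ is not a power of $2$, Lemma~\ref{lem: products} and Proposition~\ref{prop: reduction} give the result. If $m=1$, or if $m=2$ and $D\ne\HH$, it holds because $X$ has equivariant cells only in dimensions less than $m$. In the other cases write $\dim\Gbar=2k+2$ for basic $\Gamma\le G$, so that $k\ge1$. If $D=\HH$, then $m=2^k$ and $\Gbar$ has Witt index $k$. Otherwise $m=2^{k+1}$ and the Witt index is $k$ or $k+1$.

Let $v\in\Gbar$ be nonsingular, with a lift $\tilde v\in\Gamma$, so that $\tilde v^2=-1$. Let $S_v$ be the circle $\{\cos t+\tilde v\sin t\}$ if $D$ is infinite, and the Sylow $2$-subgroup of $\F_q[\tilde v]^\times$ otherwise. We call $\Delta_v=\Gamma S_v$ an \emph{extended} group. Let $r_v$ be the reflection in $v$, and let $T_v\subseteq T(\Gbar)$ consist of the subspaces of $v^\perp$. Then $T_v=T(\Gbar)^{r_v}$, and projection identifies $T_v$ with the symplectic building $T(v^\perp/v)$, of Witt index $k$.

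\begin{lemma}\label{lem: extended}
\mbox{}
\begin{enumerate}
\item $X^{\Delta_v}\cong T_v^\diamond$.
\item Every involution in $N_G(\Delta_v)/\Delta_v$ acts on $v^\perp/v$ as a nontrivial isometry.
\item The extended groups containing $\Gamma$ are the $\Delta_v$, and these are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
A square root of $\tilde v$ in $S_v$ normalizes $\Gamma$ and induces $r_v$. Conversely, if $U\subseteq v^\perp$, then $S_v$ commutes with $\widetilde U$. This gives (1).

The squares in $\Delta_v$ lie in $S_v$ and include $\tilde v$, so $\Delta_v$ determines the pair $\pm\tilde v$. Modulo $\Delta_v$, any element of $N_G(\Delta_v)$ therefore centralizes $\tilde v$. The group $C_G(\tilde v)$ is $U(2^k)$ or $\GL_{2^k}(\F_{q^2})$. In it, $C_{\Delta_v}(\tilde v)$ is a basic subgroup in the sense of the symplectic case, with central quotient $v^\perp/v$. So (2) follows from Lemma~\ref{lem: basic}(2).

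In an extended group, the subgroup $S$ playing the role of $S_v$ has index $2^{2k+1}=|\Gamma|/4$. If the group contains $\Gamma$, then $\Gamma\cap S$ is cyclic of order $4$, generated by some $\tilde v$. Thus $S=S_v$ and the group is $\Delta_v$, which proves (3).
\end{proof}

\begin{proposition}\label{prop: two terms}
The complex $\widetilde C_*(X^-)$ is equivalent to a complex $\Kcal\to\Pcal$ of projective functors on $\Ocal$, in degrees $k+1$ and $k$. The functor $\Kcal$ is concentrated on basic groups, and $\Pcal$ is a summand of a finite sum of functors represented by extended groups.
\end{proposition}

\begin{proof}
Form the cofiber sequence of finite $G$-complexes
\[
X'=\bigvee_{(\Delta)}G_+\wedge_{N_G(\Delta)}X^\Delta\longrightarrow X\longrightarrow Y,
\]
where $\Delta$ runs over the conjugacy classes of extended groups. For $P\in\Bcal$, the space $X'^P$ is the wedge of the $(X^\Delta)^P$ over the extended groups $\Delta$ normalized by $P$. By (S) and Lemmas~\ref{lem: contract} and~\ref{lem: extended}, the summands with $P\not\le\Delta$ are acyclic. Hence the homology of $\widetilde C_*(X'^{\,-})$ is
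\[
\Pcal=\bigoplus_{(\Delta)}\F_2[(G/\Delta)^-]\otimes_{N_G(\Delta)/\Delta}\widetilde H_k(X^\Delta;\F_2),
\]
in degree $k$. This functor is projective by (P).

Let $\Gamma$ be basic. Up to acyclic summands of $X'^\Gamma$, whose fixed points under $2$-groups are again acyclic, $Y^\Gamma$ is the cofiber of
\begin{equation}\label{eq: buildings}
\bigvee_vT_v^\diamond\longrightarrow T(\Gbar)^\diamond .
\end{equation}
Its homology lies in degree $k+1$. This is clear if the Witt index is $k+1$. If the index is $k$, each apartment is spanned by $k$ hyperbolic pairs. It lies in $T_v$ for any nonzero $v$ in the anisotropic plane perpendicular to them. So \eqref{eq: buildings} is surjective on $\widetilde H_k$, and the claim holds again.

Let $r\in N_G(\Gamma)/\Gamma$ be an involution. If $r$ fixes a nonsingular $v$ and acts trivially on $v^\perp/v$, then it fixes $v^\perp$ pointwise, because adding $v$ changes the value of the form there. In that case $r$ acts as $r_v$. Lemma~\ref{lem: contract} now determines the $r$-fixed points in \eqref{eq: buildings}. If $r$ is not a reflection, both sides are contractible. If $r$ acts as $r_v$, the summand $T_v^\diamond$ maps isomorphically to the target and the other summands are contractible. So $(Y^\Gamma)^r$ is acyclic. By (P) the homology of $Y^\Gamma$ is projective, and by (S), $Y^P$ is acyclic whenever $P$ properly contains $\Gamma$.

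Finally, let $P$ contain a basic product with at least two factors. Then $X^P$ is acyclic. By (S) and Lemma~\ref{lem: extended}(1), $P$ lies in no extended group, so $X'^P$ and $Y^P$ are acyclic too. The homology of $\widetilde C_*(Y^-)$ is thus a projective functor $\Kcal$, concentrated in degree $k+1$ and on basic groups. The cofiber sequence gives the proposition.
\end{proof}

By Proposition~\ref{prop: reduction}, $\widetilde H^G_*(X;\Phi)$ is the homology of
\begin{equation}\label{eq: last map}
\Kcal\otimes_\Ocal\Phi\longrightarrow\Pcal\otimes_\Ocal\Phi,
\end{equation}
in degrees $k+1$ and $k$. This proves Theorem~\ref{thm: vanishing}(2).

It remains to show that \eqref{eq: last map} is injective when $D=\HH$. There is then one conjugacy class of basic groups $\Gamma$. There is also one class of extended groups $\Delta$, since $W=N_G(\Gamma)/\Gamma$ is the full orthogonal group of $\Gbar$. Let $J\subseteq\End(\Phi(\Gamma))$ be spanned by the operators $c_*\tr_P$, where $\mu\le P<\Gamma$, the map $\tr_P\colon\Phi(\Gamma)\to\Phi(P)$ is the transfer, and $c\colon P\to\Gamma$ is an injective homomorphism fixing $\mu$.

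\begin{lemma}\label{lem: nilpotent}
$J$ is closed under composition, and $J^n=0$ for some $n$.
\end{lemma}

\begin{proof}
Subgroups containing $\mu$ are normal in $\Gamma$. Apply the double coset formula to $(c'_*\tr_{P'})(c_*\tr_P)$. If $cP\not\le P'$, the result is a sum of generators belonging to the smaller group $c^{-1}(P')$. If $cP\le P'$, the result is
\[
(c'c)_*\Bigl(\sum_{g\in\Gamma/P'}\alpha_g\Bigr)\tr_P,
\]
where $\alpha_g\in\Aut(P)$ corresponds under $c$ to conjugation by $g$. Each $\alpha_g$ lies in the $2$-group $A_P$ of automorphisms that are trivial on $\mu$ and on $P/\mu$. The number of terms is even, so the sum lies in the augmentation ideal $I_P$ of $\F_2[A_P]$.

Thus composing on the left with $J$ takes an operator in $c_*I_P^t\tr_P$ to a sum of such operators in which either $P$ is smaller or $t$ is larger. Each $I_P$ is nilpotent, so the lemma follows.
\end{proof}

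\begin{proof}[Proof of Theorem~\ref{thm: vanishing} for $D=\HH$ and $p=2$]
Let $\Omega$ be the finite right $W$-set of $G$-maps $G/\Gamma\to G/\Delta$. Write $\Kcal$ and $\Pcal$ as summands of $\F_2[(G/\Gamma)^-]^a$ and $\F_2[(G/\Delta)^-]^b$, and let $e$ be the idempotent matrix over $\F_2[W]$ that defines $\Kcal$. The map $\Kcal\to\Pcal$ gives a map of $W$-modules $\alpha\colon\F_2[W]^a\to\F_2[\Omega]^b$ with $\alpha e=\alpha$.

Since $\widetilde H_{k+1}(X^\Gamma;\F_2)=0$, the map $\alpha$ is injective on the image of $e$. Projective $\F_2[W]$-modules are injective, so there is a $W$-map $\beta\colon\F_2[\Omega]^b\to\F_2[W]^a$ with $\beta\alpha=e$. Every $W$-map $\F_2[\Omega]\to\F_2[W]$ is a linear combination of the maps
\[
\varphi_f(f')=\sum_{w\in W,\ fw=f'}w,\qquad f\in\Omega .
\]

Each $f\in\Omega$ gives a bundle $B\Gamma\to B\Delta$ with fiber a circle, and hence a Becker--Gottlieb transfer $\tau_f\colon\Phi(\Delta)\to\Phi(\Gamma)$. By the double coset formula \cite{Feshbach}, $\tau_ff'_*$ is an alternating sum over the equivariant cells of the $\Gamma$-manifold $f^{-1}(f'(\Gamma))\subseteq G/\Gamma$. The fixed points of this manifold are isolated: they are the $w\in W$ with $fw=f'$. Every other cell has isotropy $\mu\le P<\Gamma$ and contributes a generator of $J$. Hence
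\[
\tau_ff'_*\equiv\varphi_f(f')_*\pmod J .
\]

Replace each $\varphi_f$ by $\tau_f$ in the matrix of $\beta$. We obtain $\widetilde\beta\colon\Phi(\Delta)^b\to\Phi(\Gamma)^a$ with $\widetilde\beta\alpha_*=e+j$, where $j$ is a matrix over $J$. By Lemma~\ref{lem: nilpotent}, $j$ is nilpotent. If $x\in e\,\Phi(\Gamma)^a=\Kcal\otimes_\Ocal\Phi$ and $\alpha_*x=0$, then $x+jx=0$, so $x=0$. Thus \eqref{eq: last map} is injective, and the homology lies in degree $k$.
\end{proof}

\end{document}
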